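# Homotopically Hausdorff Peano continua without generalized universal coverings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a two-dimensional Peano continuum that is homotopically Hausdorff but has no generalized universal covering. This solves Eda's problem in the negative. We also construct a homotopically Hausdorff Peano continuum in which transfinite $\pi_1$-products are not well defined, answering a question of Brazas that was open even for arbitrary spaces. Both examples come from an embedding theorem. Every analytic normal subgroup of the fundamental group of a Polish space is the kernel of an embedding into a Peano continuum, and the continuum can be chosen to inherit the infinite-product properties of the subgroup.

## 1. Introduction

A space $X$ is *homotopically Hausdorff* if no essential loop at a point $x$ is path-homotopic into every neighbourhood of $x$. A *generalized universal covering* of $X$ [FZ] is a map $\widetilde X\to X$ from a simply connected, locally path-connected space, with the usual lifting property: based maps into $X$ from path-connected, locally path-connected spaces lift uniquely if they are trivial on $\pi_1$.

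### Previous results

For path-connected metrizable spaces, each of the following conditions implies the next [FZ, FRVZ, BF1]:

- $\pi_1$ injects into the first shape group;
- the space is homotopically path Hausdorff;
- there is a generalized universal covering;
- transfinite $\pi_1$-products are well defined;
- the space is homotopically Hausdorff.

One-dimensional continua satisfy all five conditions [EK]. A Peano continuum separating the first two is given in [FRVZ].

Virk and Zastrow [VZ] found a homotopically Hausdorff space with no generalized universal covering. Brazas [B1] found a locally path-connected metric example that even has well-defined transfinite $\pi_1$-products. Neither example is a Peano continuum. Brazas also proved that a path-connected metrizable space has a generalized universal covering if and only if its transfinite $\Pi_1$-products are well defined [B1, Theorem 1.2].

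Two problems are recorded as open in [B1], and I know of no later solution to either.

**Eda's problem.** Does every homotopically Hausdorff Peano continuum have a generalized universal covering?

**Brazas's problem** (see also [B2]). Does well-definedness of scattered $\pi_1$-products imply well-definedness of all transfinite $\pi_1$-products? For metrizable spaces, the hypothesis is equivalent to being homotopically Hausdorff [B2].

### New results

**Theorem A.** *There are two-dimensional Peano continua $X_1,X_2,X_3$ with the following properties.*

1. *$X_1$ is homotopically Hausdorff and has well-defined transfinite $\pi_1$-products, but has no generalized universal covering.*
2. *$X_2$ is homotopically Hausdorff but does not have well-defined transfinite $\pi_1$-products.*
3. *$X_3$ has a generalized universal covering but is not homotopically path Hausdorff. In fact, homotopy of based loops in $X_3$ is a universal analytic equivalence relation.*

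Thus both problems have negative answers, in the least possible dimension.

To state the general theorem, let $Y$ be path-connected and metrizable, and let $N\trianglelefteq\pi_1(Y,y_0)$. For a loop $\gamma$ based anywhere, write $\gamma\in N$ if it is freely homotopic to a representative of an element of $N$. For paths with the same endpoints, write $\alpha\sim\beta$ if $\alpha\beta^-\in N$. Let $\alpha_{[s,t]}$ denote the restriction of $\alpha$, traversed from $s$ to $t$.

An *$N$-substitution* is a triple $(\alpha,\beta,A)$ such that:

- $A\subseteq[0,1]$ is closed and contains $0$ and $1$;
- $\alpha,\beta:[0,1]\to Y$ are paths that agree on $A$;
- $\alpha_{[a,b]}\sim\beta_{[a,b]}$ for every *gap* $(a,b)$ of $A$, that is, every component of $[0,1]\setminus A$.

We consider three properties of $N$.

- **(W)** $\alpha\sim\beta$ for every $N$-substitution.
- **(P)** $\alpha\sim\beta$ for every $N$-substitution in which $\alpha(A)$ is a point.
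- **(H)** $\alpha\sim\beta$ for every $N$-substitution in which $\beta$ is constant.

Clearly (W) ⇒ (P) ⇒ (H). A space has one of these properties if its trivial subgroup does. For spaces, (H) is the homotopically Hausdorff property (Lemma 2.1), and (P) is well-definedness of transfinite $\pi_1$-products. Property (W) is well-definedness of transfinite $\Pi_1$-products, so it is equivalent to the existence of a generalized universal covering.

If $Y$ is Polish (separable and completely metrizable), so is its loop space $\Omega Y$. As in [Co], call $N$ *analytic* or *Borel* if the loops representing its elements form such a subset of $\Omega Y$.

**Theorem B.** *Let $Y$ be a path-connected Polish space and let $N\trianglelefteq\pi_1(Y,y_0)$ be analytic. There are a Peano continuum $X$ and an embedding $j:Y\to X$ such that*

1. *$\ker j_\#=N$;*
2. *each of* (H), (P), (W) *holds for $X$ if and only if it holds for $N$.*

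*If $Y$ is compact and $\dim Y\le1$, there are also a Peano continuum $X$ with $\dim X\le2$ and a map $j:Y\to X$ satisfying 1 and 2.*

The hypothesis on $N$ is necessary. The null-homotopic loops in a Polish space are a continuous image of the Polish space of singular discs, so every kernel as in part 1 is analytic. Theorem B therefore characterizes the kernels of maps from $Y$ into Peano continua, with or without any of the three properties.

Taking $N=1$, every path-connected Polish space embeds $\pi_1$-injectively in a Peano continuum having exactly the same properties among (H), (P), (W).

### Method

One can kill $N$ with discs, compactify, and add a null sequence of arcs to obtain local connectedness. The difficulty is that the arcs create new infinite products of small null-homotopic loops, and these products may be essential. We show that they lie in a new analytic normal subgroup that inherits the properties of $N$ and meets the old loops exactly in $N$. We can therefore repeat the construction, obtaining Peano continua $Y_1\subseteq Y_2\subseteq\cdots$. The space $X$ is the mapping torus of the shift on $\prod Y_n$.

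Several ingredients have precedents. Becker [Be] used sine curves to encode analytic sets in compacta. Wu [Wu] used Becker's method to realize analytic equivalence relations as homotopy of loops in compacta, and asked about locally connected realizations. Adding null sequences of arcs is used in [FRVZ]. The pullback of an $\mathbb R$-tree used in Lemma 3.4 is described by Brazas and Kent [BK]. The mapping torus of the shift on the earring is discussed in [BF2].

## 2. Preliminaries

Write $Q=[0,1]^{\mathbb N}$, let $D$ be the closed unit disc, and let $\mathcal C$ be the middle-thirds Cantor set. Let $\mathcal I$ be the ordered set of gaps of $\mathcal C$.

We use the following standard facts from [Ke]. A nonempty analytic set is a continuous image of the irrationals. Analytic sets are closed under countable unions, countable intersections, and Borel images and preimages. The **Lusin–Novikov theorem** says that a Borel subset of a product of Polish spaces with countable vertical sections is a countable union of graphs of Borel functions with Borel domains. In particular, its projection is Borel.

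### Substitutions

Each of (H), (P), (W) is preserved by intersections of normal subgroups and by preimages under induced homomorphisms. This is immediate from the definitions.

The *defect* of an $N$-substitution $(\alpha,\beta,A)$ is the function
$$\Delta(a)=\big[\alpha_{[0,a]}\beta_{[a,0]}\big]\bmod N,\qquad a\in A.$$
For $a,b\in A$, we have $\Delta(a)=\Delta(b)$ if and only if $\alpha_{[a,b]}\sim\beta_{[a,b]}$. We extend $\Delta$ to $[0,1]$ by making it constant on the closure of each gap. If $\Delta$ is locally constant, then $\alpha\sim\beta$.

The first lemma is known [BF1].

**Lemma 2.1.** *$N$ has* (H) *if and only if the following holds at every $y\in Y$: a loop at $y$ that is $\sim$-equivalent to loops in every neighbourhood of $y$ belongs to $N$.*

*Proof.* Assume the latter condition, and take a substitution with $\beta$ constant at $y$. Making $\alpha$ constant on finitely many gaps preserves its $\sim$-class. By uniform continuity, this produces loops in every neighbourhood of $y$. Hence $\alpha\in N$.

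Conversely, assume (H), and suppose $\gamma\sim\delta_n$ for loops $\delta_n$ shrinking to $y$. The infinite concatenation $(\delta_1\delta_2^-)(\delta_2\delta_3^-)\cdots$ belongs to $N$. It is homotopic to $\delta_1$, by contracting each $\delta_n^-\delta_n$ within its image. Hence $\gamma\in N$. ∎

**Lemma 2.2.** *If $N$ has* (P), *then $\alpha\sim\beta$ for every $N$-substitution in which $\alpha(A)$ is countable.*

*Proof.* We first show that the level sets of $\Delta$ are closed. Suppose $t_n\to t$ and all $\Delta(t_n)$ are equal. If $t\notin A$, then $\Delta$ is constant near $t$. If $t\in A$, we may move each $t_n$ towards $t$ within the closure of its gap, and so assume $t_n\in A$. The loops $\alpha_{[t,t_n]}\beta_{[t_n,t]}$ are mutually equivalent and shrink to $\alpha(t)$. By Lemma 2.1 they belong to $N$, so $\Delta(t)=\Delta(t_n)$.

Let $B\subseteq A$ be the closed set of points at which $\Delta$ is not locally constant. Then $\Delta$ is constant on the closure of each component of $[0,1]\setminus B$.

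Suppose $B\ne\emptyset$. By Baire's theorem, there is a relatively open interval $J\subseteq[0,1]$ meeting $B$ such that $\alpha$ is constant on $B\cap J$. For $c<d$ in $B\cap J$, the restriction of $(\alpha,\beta,B)$ to $[c,d]$ is a substitution to which (P) applies. Thus $\Delta$ is constant on $B\cap J$, and hence on $J$. This contradicts $B\cap J\neq\emptyset$. ∎

**Lemma 2.3 (locality).** *Suppose a path-connected space $X$ is covered by open sets $U$, each with a map $\rho:U\to Y$ such that a loop $\gamma$ in $U$ is null-homotopic in $X$ if and only if $\rho\gamma\in N$. Then each of* (H), (P), (W) *passes from $N$ to $X$.*

*Proof.* Take a substitution $(\alpha,\beta,A)$ in $X$ of the relevant type. Its defect is locally constant off $A$. Given $t\in A$, choose an interval neighbourhood $J$ of $t$ that both paths map into one set $U$. For $c<d$ in $A\cap J$, restricting to $[c,d]$ and applying $\rho$ gives an $N$-substitution of the same type. Hence $\Delta(c)=\Delta(d)$. It follows that $\Delta$ is constant on $J$. ∎

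### The earring

We model the Hawaiian earring as $\mathbb H=[0,1]/\mathcal C$, with basepoint $*$ and quotient map $\ell:[0,1]\to\mathbb H$. Its circles are indexed by $\mathcal I$. Enumerate them, and let $F_n$ be the fundamental group of the union of the first $n$. We use two published facts.

**(E1)** The retractions onto these finite wedges embed $G=\pi_1(\mathbb H,*)$ in the Polish group $\widehat G=\varprojlim F_n$ [EK].

Consequently the null-homotopic loops form a closed subset of $C([0,1],\mathbb H)$. Also $\mathbb H$ has (W), because finite graphs have (W) by Lemma 2.3.

**(E2)** There is a generalized universal covering $p:\widetilde{\mathbb H}\to\mathbb H$, and $\widetilde{\mathbb H}$ is homeomorphic to an $\mathbb R$-tree [FZ].

Maps of intervals and squares therefore lift uniquely once one value is prescribed. A loop lifts to a loop exactly when it is null-homotopic, and the fibres of $p$ contain no arcs.

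We write $[u,v]$ for the arc between two points of the tree. Every path from $u$ to $v$ covers $[u,v]$. The three arcs determined by three points have exactly one common point, their *median*.

## 3. Killing a subgroup in a Peano continuum

**Proposition 3.1.** *Let $Y$ be path-connected and Polish, and let $N\trianglelefteq\pi_1(Y,y_0)$ be analytic. There are a Peano continuum $Y'$, an embedding $i:Y\to Y'$, and an analytic normal subgroup $N'$ of $\pi_1(Y',i(y_0))$ such that*
$$\ker i_\#=N=i_\#^{-1}(N').$$
*Each of* (H), (P), (W) *passes from $N$ to $N'$.*

The proposition follows by applying the next three lemmas in order.

**Lemma 3.2.** *There is a path-connected Polish space $Z\supseteq Y$ such that $\pi_1(Y)\to\pi_1(Z)$ has kernel $N$. Each of* (H), (P), (W) *passes from $N$ to $Z$.*

*Proof.* Embed $Y$ in $Q$, and let $\Lambda$ be the irrationals in $[0,1]$. Since $N$ is analytic, there is a map $\phi:\Lambda\times S^1\to Y$ whose loops $\phi(\xi,\cdot)$ are exactly the based loops in $N$. Define
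$$\Phi:\Lambda\times D\to Q\times\mathbb R\times\mathbb C\times\mathbb R,\qquad
\Phi(\xi,r\zeta)=\big(r\phi(\xi,\zeta),\,(1-r)\xi,\,(1-r)r\zeta,\,r\big),$$
where $0\le r\le1$ and $\zeta\in S^1$. This map is continuous. Identify $y\in Y$ with $(y,0,0,1)$, and put $Z=Y\cup\Phi(\Lambda\times D)$.

The space $Z$ is path-connected, and $Y$ is closed in it. The last three coordinates show that $\Phi$ maps $\Lambda\times\operatorname{int}D$ homeomorphically onto $Z\setminus Y$. Thus $Z$ is a union of two completely metrizable subspaces of a Polish space. It is therefore a $G_\delta$ set, and so is Polish.

Let $U\subseteq Z$ be the open set where $r>0$. With $r_s=r+s(1-r)$, the formula
$$(u,a,b,r)\longmapsto\Big(\tfrac{r_s}{r}u,\ (1-s)a,\ (1-s)\tfrac{r_s}{r}b,\ r_s\Big),\qquad 0\le s\le 1,$$
sends $\Phi(\xi,r\zeta)$ to $\Phi(\xi,r_s\zeta)$. It is a deformation retraction of $U$ onto $Y$. Let $\rho:U\to Y$ be its final map.

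Every loop in $N$ is null-homotopic in $Z$. Conversely, let $h:D\to Z$ map $S^1$ into $Y$. The compact set $h^{-1}(Z\setminus U)$ is covered by finitely many components of the open set $h^{-1}(Z\setminus Y)$. Let $O$ be their union. Each of these components maps into a single disc $\Phi(\{\xi\}\times D)$, and $h(\partial O)\subseteq Y$.

Using $h$ on $\overline O$ and $\rho h$ on $D\setminus O$, we obtain a null-homotopy of $h|_{S^1}$ in the union of $Y$ and finitely many discs. This union is $Y$ with finitely many 2-cells attached along loops in $N$. Hence $h|_{S^1}\in N$.

It follows that a loop $\gamma$ in $U$ is null-homotopic in $Z$ if and only if $\rho\gamma\in N$. Every loop in $Z\setminus Y$ is null-homotopic. Now apply Lemma 2.3, using $\rho$ on $U$ and a constant map on $Z\setminus Y$. ∎

**Lemma 3.3.** *Every path-connected Polish space $Z$ is a path component of a compact metrizable space $K$.*

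*Proof.* Embed $Z$ as a proper subset of $Q$, and write $Q\setminus Z=\bigcup_n C_n$ with each $C_n$ compact and nonempty. Identify $Z$ with the graph of
$$z\longmapsto\big(\sin(1/\operatorname{dist}(z,C_n))\big)_n,$$
and let $K$ be its closure in $Q\times[-1,1]^{\mathbb N}$. If $(z,u)\in K$ and $z\notin C_n$, then $u_n=\sin(1/\operatorname{dist}(z,C_n))$.

Let $(z(t),u(t))$ be a path in $K$ starting in $Z$. If $z(t)$ first met some $C_n$ at time $t_0>0$, then $u_n(t)$ would have no limit as $t\uparrow t_0$. So the path stays in $Z$. ∎

**Lemma 3.4.** *Let a Polish space $Z$ be a path component of a compact metrizable space $K$. There are a Peano continuum $Y'\supseteq K$ and an analytic normal subgroup $N'$ of $\pi_1(Y')$ such that a loop in $Z$ belongs to $N'$ if and only if it is null-homotopic in $Z$. Each of* (H), (P), (W) *passes from $Z$ to $N'$.*

*Proof.* Embed $K$ in $Q$. Choose a continuous surjection $\mathcal C\to K$, and extend it affinely over the gaps to $\psi:[0,1]\to Q$. Put
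$$Y'=\{(\psi(t),\ell(t)):t\in[0,1]\}\subseteq Q\times\mathbb H.$$
This is a continuous image of an interval, hence a Peano continuum. The projection $q:Y'\to\mathbb H$ has fibre $K$ over $*$, and all its other fibres are points.

Let $L$ be a path component of the pullback
$$\{(y,u)\in Y'\times\widetilde{\mathbb H}:q(y)=p(u)\},$$
and let $e:L\to\widetilde{\mathbb H}$ be the second projection. By (E2), maps of intervals and squares into $Y'$ lift to $L$, uniquely once one value is prescribed. Lifts of a loop $\gamma$ are closed exactly when $q\gamma$ is null-homotopic. Put
$$\mathcal V=\{v:(z,v)\in L\text{ for some }z\in Z\}.$$

**Step 1: projections $R_v:L\to Z$.** Fix $v\in\mathcal V$. Given $x\in L$, choose a path in $L$ from $x$ to $e^{-1}(v)$. Let $(R_v(x),v)$ be its first point in $e^{-1}(v)$. Then $R_v(x)\in K$.

We claim that, when $e(x)\ne v$,
$$R_v(x)=\lim q^{-1}(p(u))\quad\text{as }u\to v\text{ within }[v,e(x)]\setminus p^{-1}(*).\tag{1}$$
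Such points $u$ accumulate at $v$, because $p^{-1}(*)$ contains no arc. Parametrize the chosen path so that it first reaches $e^{-1}(v)$ at time $1$. For each $u$ in (1), it passes through $(q^{-1}(p(u)),u)$ at some time $t_u<1$. By compactness, $t_u\to1$ as $u\to v$. This proves (1).

Thus $R_v$ does not depend on the chosen path. Moreover,
$$R_v(x)\ne R_v(x')\quad\Longrightarrow\quad v\in[e(x),e(x')].\tag{2}$$
Indeed, otherwise $[v,e(x)]$ and $[v,e(x')]$ share a nondegenerate initial segment, and (1) applies.

Let $\hat\gamma$ be a lift of a path $\gamma$, and put $T=(e\hat\gamma)^{-1}(v)$. The definition of $R_v$, together with (2) when $T$ is empty, gives:

> **(3)** $R_v\hat\gamma$ agrees with $\gamma$ on $T$ and is constant on the closure of each component of $[0,1]\setminus T$.

In particular, $R_v\hat\gamma$ is continuous. This is clear off $T$. For $t\in T$, its value at any $t'$ equals $\gamma(t'')$ for some $t''\in T$ between $t$ and $t'$, which gives continuity at $t$.

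Hence $R_v(L)$ is a path-connected subset of $K$ meeting $Z$, so $R_v(L)\subseteq Z$. Also $R_vh$ is continuous for every map $h:[0,1]^2\to L$, because every convergent sequence in a square can be traced out by a path ending at its limit.

**Step 2: the subgroup.** Call a loop $\gamma$ in $Y'$ *admissible* if $q\gamma$ is null-homotopic and $R_v\hat\gamma$ is null-homotopic in $Z$ for every lift $\hat\gamma$ and every $v\in\mathcal V$.

Admissibility is preserved by concatenation and reversal. It is also preserved by free homotopy, since we can lift the homotopy and apply $R_v$. The admissible loops are therefore exactly the loops belonging to a normal subgroup $N'$.

A loop $\gamma$ in $Z$ has lifts $\hat\gamma=(\gamma,v)$ with $v\in\mathcal V$ constant. Here $R_v\hat\gamma=\gamma$, and $R_w\hat\gamma$ is constant for $w\ne v$. So $\gamma\in N'$ if and only if $\gamma$ is null-homotopic in $Z$.

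**Step 3: the three properties.** Let $(\alpha,\beta,A)$ be an $N'$-substitution, and take any lifts $\hat\alpha,\hat\beta$ with a common initial point. Since $\mathbb H$ has (W), the paths $q\alpha_{[0,a]}$ and $q\beta_{[0,a]}$ are homotopic for each $a\in A$. Thus $\hat\alpha$ and $\hat\beta$ agree on $A$.

For each gap $(a,b)$, the loop $\hat\alpha_{[a,b]}\hat\beta_{[b,a]}$ is a lift of an admissible loop. Hence $(R_v\hat\alpha,R_v\hat\beta,A)$ is a substitution in $Z$, for the trivial subgroup and for every $v\in\mathcal V$.

If $\beta$ is constant, so is $R_v\hat\beta$. If $\alpha(A)$ is a point, then $R_v\hat\alpha(A)$ is countable by (3), and we can use Lemma 2.2. In each of the three cases, the assumed property of $Z$ therefore gives $R_v\hat\alpha\simeq R_v\hat\beta$ for all $v$. So $\alpha\beta^-\in N'$.

**Step 4: analyticity.** Let $\Omega_0\subseteq\Omega Y'$ be the closed set of loops $\gamma$ for which $q\gamma$ is null-homotopic. For $\gamma\in\Omega_0$ and $s\in[0,1]$, put
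$$T(\gamma,s)=\{t:q\gamma_{[s,t]}\text{ is a null-homotopic loop}\}.$$
For any lift $\hat\gamma$, this is the set of $t$ with $e\hat\gamma(t)=e\hat\gamma(s)$. By (E1), the relation $t\in T(\gamma,s)$ is closed. So $T$ is an upper semicontinuous, hence Borel, map into the space of nonempty compact subsets of $[0,1]$.

Suppose $\gamma(s)\in Z$. This is a Borel condition, since $Z$ is a $G_\delta$ set in $Y'$. Define $\gamma^s(t)=\gamma(t^*)$, where $t^*$ is the least point of $T(\gamma,s)$ at minimum distance from $t$. By (3),
$$\gamma^s=R_v\hat\gamma\quad\text{for }v=e\hat\gamma(s),$$
whichever lift is used. Each value $\gamma^s(t)$ is a Borel function of $(\gamma,s)$. Evaluations generate the Borel sets of $C([0,1],Z)$, so $(\gamma,s)\mapsto\gamma^s$ is Borel.

By (3), every nonconstant loop $R_v\hat\gamma$ equals $\gamma^s$ for some $(\gamma,s)$ in the Borel set
$$B=\{(\gamma,s):\gamma(s)\in Z,\ \ s=\min T(\gamma,s),\ \ \gamma^s\text{ is nonconstant}\}.$$

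The vertical sections of $B$ are countable. To see this, fix $\gamma$ and a lift $\hat\gamma$. Distinct $s$ in the section give distinct points $v=e\hat\gamma(s)$. A nonconstant loop $R_v\hat\gamma$ takes three distinct values at rational times $t_1,t_2,t_3$. By (2), $v$ is the median of the points $e\hat\gamma(t_i)$. This leaves only countably many possibilities for $v$.

By Lusin–Novikov, $B$ is the union of the graphs of Borel functions $s_k$, $k\in\mathbb N$, with Borel domains $B_k$. The set of admissible based loops is
$$\bigcap_k\Big((\Omega_0\setminus B_k)\cup\{\gamma\in B_k:\gamma^{s_k(\gamma)}\text{ is null-homotopic in }Z\}\Big).$$
The null-homotopic loops in the Polish space $Z$ form an analytic set. Hence $N'$ is analytic. ∎

## 4. Proof of Theorem B

Start with $(Y_0,N_0)=(Y,N)$ and apply Proposition 3.1 repeatedly. We obtain inclusions $Y_0\subseteq Y_1\subseteq Y_2\subseteq\cdots$, where $Y_n$ is a Peano continuum for $n\ge1$. Each $Y_n$ carries an analytic normal subgroup $N_n$ that has every one of the three properties that $N$ has. For a loop $\gamma$ in $Y_n$,
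$$\gamma\in N_n\iff\gamma\text{ is null-homotopic in }Y_{n+1}\iff\gamma\in N_{n+1}.\tag{4}$$

Put
$$V=\prod_{n\ge1}Y_n,\qquad M=\prod_{n\ge1}N_n\ \trianglelefteq\ \prod_{n\ge1}\pi_1(Y_n)=\pi_1(V).$$
The space $V$ is a Peano continuum. Checking coordinates shows that each of the three properties passes from $N$ to $M$.

Using the inclusions $Y_n\subseteq Y_{n+1}$ and the basepoint $y_0$, define the shift
$$\sigma:V\to V,\qquad \sigma(y_1,y_2,\dots)=(y_0,y_1,y_2,\dots).$$
By (4), every loop $\gamma$ in $V$ satisfies
$$\gamma\in M\iff\sigma\gamma\text{ is null-homotopic in }V\iff\sigma\gamma\in M.\tag{5}$$

Let $X$ be the mapping torus
$$X=(V\times[0,1])\big/\big((v,1)\sim(\sigma v,0)\big).$$
It is a quotient of a Peano continuum by a closed equivalence relation, so it is a Peano continuum. For $0\le t<1$, the image $V_t$ of $V\times\{t\}$ is a copy of $V$.

**Claim.** *A loop $\gamma$ in $V_t$ is null-homotopic in $X$ if and only if $\gamma\in M$.*

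The loop $\gamma$ is freely homotopic in $X$ to $\sigma\gamma$, so (5) gives one direction. Conversely, a null-homotopy of $\gamma$ lifts to the infinite cyclic cover of $X$, which is the doubly infinite mapping telescope of $\sigma$. Its image lies in a finite subtelescope. Retracting that subtelescope onto its last copy of $V$ shows that $\sigma^k\gamma$ is null-homotopic in $V$ for some $k$. By (5), $\gamma\in M$. This proves the claim.

The open sets $X\setminus V_0$ and $X\setminus V_{1/2}$ cover $X$, and they deformation retract onto $V_{1/2}$ and $V_0$ respectively. By the claim and Lemma 2.3, each of the three properties passes from $M$ to $X$.

Define $j(y)=(y,y_0,y_0,\dots)\in V_0$. This is an embedding, and $\ker j_\#=N$ by the claim and (4). The three properties pass back from $X$ to $N$ by taking preimages. This proves the first assertion of Theorem B.

For the bound on dimension we use the case $n=2$ of Dranishnikov's resolution, which is $(n-1)$-soft and polyhedrally $n$-soft ([Dr]; see also [ACR]).

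> **Theorem (Dranishnikov).** There is a map $d:\mu^2\to Q$ from the two-dimensional Menger compactum onto $Q$ with the following property. Let $(S,S_0)$ be either a compact metrizable pair with $\dim S\le1$, or a finite polyhedral pair with $\dim S\le2$. For every map $h:S\to Q$, every lift of $h|_{S_0}$ extends to a lift of $h$.

Embed $X$ in $Q$ and put $X'=d^{-1}(X)$. This is a compactum of dimension at most two. Choose a continuous surjection $\theta:\mathcal C\to X'$. Since $X$ is a Peano continuum, $d\theta$ extends to a path in $X$. Lifting this path relative to $\mathcal C$ gives a surjection $[0,1]\to X'$. So $X'$ is a Peano continuum.

Lifting for the pair $(D,S^1)$ shows that $d:X'\to X$ is $\pi_1$-injective. Hence each of the three properties passes from $X$ to $X'$. If $Y$ is compact and $\dim Y\le1$, then $j$ lifts to a map $j':Y\to X'$, and $\ker j'_\#=N$. As before, the properties pass back from $X'$ to $N$. ∎

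## 5. Proof of Theorem A

We exhibit three analytic normal subgroups over one-dimensional compacta and apply Theorem B. The resulting continua have dimension exactly two, because one-dimensional continua satisfy all five conditions listed in the introduction.

The ordered set $\mathcal I$ is isomorphic to $\mathbb Q$. In this section an *interval* of $\mathcal I$ means a nonempty open order interval. A set $S\subseteq\mathcal I$ is *nowhere dense* if every interval contains an interval disjoint from $S$. These sets form an ideal, which is a Borel subset of $2^{\mathcal I}$.

### 5.1. Eda's problem: (P) without (W)

Let $\mathbb W\subseteq\mathbb R^2$ be the union of $[0,1]\times\{0\}$ and the upper semicircles over the gaps $I\in\mathcal I$. Let $\lambda(t)=(t,0)$. Let $\upsilon$ be the path with first coordinate $t$ that follows all the semicircles.

For a loop $\gamma$, let $n_I(\gamma)$ be its winding number about an interior point of the half-disc over $I$. Define
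$$N=\big\{[\gamma]:\{I:n_I(\gamma)\ne0\}\text{ is nowhere dense}\big\}.$$
This is a normal subgroup. It is Borel because each $n_I$ is locally constant on $\Omega\mathbb W$.

The triple $(\upsilon,\lambda,\mathcal C)$ is an $N$-substitution, but $n_I(\upsilon\lambda^-)\ne0$ for every $I$. So $N$ fails (W).

To prove (P), take an $N$-substitution $(\alpha,\beta,A)$ with $\alpha(A)=\{y\}$, and take an interval $J\subseteq\mathcal I$. Choose a subinterval $J'$ and a round disc $O$ about $y$ that misses the half-discs over all $I\in J'$.

Both paths stay in $O$ outside finitely many gaps $(a_1,b_1),\dots,(a_k,b_k)$ of $A$. Put $\gamma_i=\alpha_{[a_i,b_i]}\beta_{[b_i,a_i]}\in N$. Then
$$n_I(\alpha\beta^-)=\sum_{i=1}^k n_I(\gamma_i)\qquad(I\in J').$$
The right side vanishes on some subinterval of $J'$. Hence $\alpha\beta^-\in N$.

Theorem B now gives a Peano continuum $X_1$ with (P), and hence (H), but without (W). It has no generalized universal covering.

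*Remark.* This subgroup modifies the one in [B1], which has "scattered" in place of "nowhere dense". The change is necessary. Following the semicircles over $I\in S$ and returning along $\lambda$ gives a loop that depends continuously on $S\in2^{\mathcal I}$. The scattered subsets of $\mathbb Q$ form a non-analytic set [Ke, §33]. So the subgroup in [B1] is not the kernel of any map into a Polish space.

### 5.2. Brazas's problem: (H) without (P)

For subgroups containing the commutator subgroup, (H) implies (P) [BF1]. We therefore replace winding numbers by Fox derivatives.

Let $Y=\mathbb H\vee\mathbb H$, joined at $*$, and let $\Gamma=\pi_1(Y,*)$. Let $f:\Gamma\to G$ be induced by folding the two copies together. Write $\alpha,\beta$ for the two copies of $\ell$, and $a_I,b_I\in\Gamma$ for the classes of their restrictions to $\overline I$.

By van Kampen's theorem, $\Gamma=\langle a_I\rangle*\Gamma_I$, where $\Gamma_I$ is the fundamental group of the union of all the circles other than that of $a_I$. So there is a unique function $\partial_I:\Gamma\to\mathbb Z[G]$ satisfying
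$$\partial_I(uw)=\partial_I(u)+f(u)\partial_I(w),\qquad \partial_I(a_I)=1,\qquad \partial_I(\Gamma_I)=0.$$
Indeed, these conditions specify a homomorphism $(\partial_I,f):\Gamma\to\mathbb Z[G]\rtimes G$ on the two free factors.

Put $h_I=[\ell_{[0,\inf I]}]\in G$. For $w\in\Gamma$ and $g\in G$, define
$$S_g(w)=\{I:\text{the coefficient of }gh_I\text{ in }\partial_I(w)\text{ is nonzero}\},$$
and let
$$N=\{w\in\ker f:S_g(w)\text{ is nowhere dense for every }g\in G\}.$$

**$N$ is a normal subgroup.** Each $\partial_I$ is additive on $\ker f$, so $N$ is a subgroup. For $w\in\ker f$ we have $\partial_I(uwu^{-1})=f(u)\partial_I(w)$. Hence $S_g(uwu^{-1})=S_{f(u)^{-1}g}(w)$, which gives normality.

**$N$ is Borel.** Suppose $I$ is among the first $n$ indices. The image of $\partial_I(w)$ in $\mathbb Z[F_n]$ depends only on the image of $w$ in $F_n*F_n$, because the analogous derivative on $F_n*F_n$ pulls back to a function obeying the same defining rules.

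The element $\partial_I(w)$ has finite support. So the coefficient of $h\in\widehat G$ in it is the eventual value of the coefficient of the image of $h$ in these projections. This coefficient is therefore a Borel function of $(\gamma,h)\in\Omega Y\times\widehat G$, where $w=[\gamma]$.

Extend the definition of $S_g$ to $g\in\widehat G$, noting that it is empty when $g\notin G$. Then
$$\{(\gamma,g)\in\Omega Y\times\widehat G:S_g([\gamma])\text{ is not nowhere dense}\}$$
is Borel. Its vertical sections are countable, since there are countably many $I$ and each $\partial_I([\gamma])$ has finite support. Its projection is Borel by Lusin–Novikov. The loops in $\ker f$ form a closed set by (E1), so $N$ is Borel.

**$N$ fails (P).** We have $a_Ib_I^{-1}\in\ker f$ and $S_g(a_Ib_I^{-1})\subseteq\{I\}$. Thus $(\alpha,\beta,\mathcal C)$ is an $N$-substitution with $\alpha(\mathcal C)=\{*\}$. However, $\partial_I([\alpha\beta^-])=h_I$ for every $I$. So $S_1([\alpha\beta^-])=\mathcal I$, and $\alpha\beta^-\notin N$.

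**$N$ has (H).** We use Lemma 2.1. Only the point $*$ needs checking, since $Y$ is locally contractible elsewhere. Suppose $w\in\Gamma$ is congruent modulo $N$ to classes of arbitrarily small loops. Then $f(w)$ has arbitrarily small representatives, so $f(w)=1$ by (E1).

Fix $g\in G$, an interval $J\subseteq\mathcal I$, and $I_0\in J$. Let $G_0\le G$ be the fundamental group of the union of the circles of $\mathbb H$ not indexed by $I_0$.

A sufficiently small loop in $Y$ can be homotoped into the union of the circles not indexed by $I_0$. So some $w'\in wN$ is represented in that subspace. Applying the free product decomposition within the subspace shows that
$$\partial_I(w')\in\mathbb Z[G_0]\quad\text{for every }I.$$

If $I<I_0<I'$ and both $I$ and $I'$ belonged to $S_g(w')$, we would have
$$h_I^{-1}h_{I'}=(gh_I)^{-1}(gh_{I'})\in G_0.$$
This is impossible, because $h_I^{-1}h_{I'}$ winds once around the circle indexed by $I_0$. Hence $S_g(w')$ misses one of the two subintervals of $J$ on either side of $I_0$.

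Finally, $S_g(w)\subseteq S_g(w')\cup S_g(w'^{-1}w)$, and the last set is nowhere dense. So $S_g(w)$ misses a subinterval of $J$. Since $g$ and $J$ were arbitrary, $w\in N$.

Theorem B now gives a Peano continuum $X_2$ with (H) but without (P).

### 5.3. A generalized universal covering with universal homotopy relation

Let $E$ be a universal analytic equivalence relation on $\mathcal C$, meaning one to which every analytic equivalence relation on a Polish space is Borel reducible. Put
$$Y=(\mathcal C\times S^1)/(\mathcal C\times\{1\}).$$
This one-dimensional compactum is covered by two open sets in which all loops are null-homotopic: the complement of the basepoint and the complement of $\mathcal C\times\{-1\}$. By the groupoid van Kampen theorem, $\pi_1(Y)$ is free on the circles $x_c$, $c\in\mathcal C$. The same cover shows that the defect of any substitution is locally constant, so every normal subgroup has (W).

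Let $N$ be normally generated by the elements $x_cx_{c'}^{-1}$ with $c\mathrel Ec'$. A loop belongs to $N$ exactly when there is a homotopy from it to a finite product of conjugates of these generators. Thus $N$ is analytic. The quotient $\pi_1(Y)/N$ is free on $\mathcal C/E$.

Theorem B gives a Peano continuum $X_3$ with (W) and a map $j:Y\to X_3$ such that
$$jx_c\simeq jx_{c'}\iff c\mathrel Ec'.$$
The map $c\mapsto jx_c$ is continuous, so homotopy on $\Omega X_3$ is a universal analytic equivalence relation. In particular, the null-homotopic loops do not form a closed set. In a locally path-connected, homotopically path Hausdorff space they do [BFa]. Hence $X_3$ is not homotopically path Hausdorff. This completes the proof of Theorem A. ∎

The continua of Theorem A embed in $\mathbb R^5$, as do all two-dimensional compacta. The argument does not decide whether Eda's problem has a counterexample in $\mathbb R^3$.
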